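\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lie}{\mathsf{L}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Off-Shell Covariance of Quantum Field Theory Amplitudes and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under field redefinitions with derivatives, amplitudes transform as tensors up to terms that vanish on shell. We determine how far these terms can be removed when the geometry must be built from the action. For scalar effective field theories with arbitrary masses and interactions, we construct a pole-free functional metric, together with an effective action and off-shell amplitudes at every loop order. They transform exactly under any local redefinition, once it is composed with a symmetry of the action that is the identity on solutions. No such symmetry is needed for a subgroup that contains all non-derivative redefinitions and reproduces every redefinition on solutions. We then prove that it cannot be dropped in general. Even if nonlocal kernels are allowed, the only connected tensors covariant under all redefinitions are the action, its first variation, the identity, and the generators of translations. Hence no metric, connection, off-shell amplitude, or loop-corrected `unique' effective action has this property. The last statement extends to gauge theories and gravity.
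\end{abstract}

\maketitle

\noindent
The $S$-matrix of a quantum field theory is unchanged by local redefinitions of the fields, including those that contain derivatives~\cite{Chisholm,KOS,Arzt,Criado}. Cohen, Craig, Lu, and Sutherland gave this fact a geometric form~\cite{CCLS}. They showed that off-shell amplitudes obey a recursion relation that looks like covariant differentiation on the space of field configurations, and that tree amplitudes are `on-shell covariant': they transform as tensors up to evanescent terms.

For redefinitions without derivatives one can do better. The kinetic term of a scalar theory singles out a metric on field space~\cite{Honerkamp,AJM}, and with it one builds objects that are covariant off shell, notably the Vilkovisky-DeWitt effective action~\cite{Vilkovisky,DeWitt}. Ref.~\cite{CCLS} asked whether this can be extended to all allowed redefinitions.

We answer that question here. The answer is governed by the redefinitions that change neither the action nor any of its solutions. Exact off-shell covariance can be achieved modulo these transformations, for any masses and at every loop order. It cannot be achieved outright.

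Previous work has advanced in two directions. The first concerns loops. Ref.~\cite{CLS} derived on-shell covariance from a scalar transformation law for the one-particle irreducible (1PI) effective action, and verified that law at one loop. A law of this kind, with a nonlocal 1PI change of variables, had been obtained to all orders by Anselmi~\cite{Anselmi}. The evanescent terms remain in these results. The second direction is the search for a metric. Jet bundles accommodate higher-derivative operators, with covariance under non-derivative redefinitions~\cite{CraigLee,ABD}. A functional metric can be read off from the action~\cite{CHP,CLZ,CLiZ}, but not uniquely, and covariance holds if the chosen metric is carried along to each new field basis. For massive fields the connection of Ref.~\cite{CLZ} also has poles on the mass shell. Both issues are posed there as open problems. Most recently, Delgado, Martin, and Wang used such an auxiliary tensor to construct off-shell covariant amplitudes for massless scalars at tree level~\cite{DMW}.

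Our first result, Theorem~\ref{thm:cov}, gives off-shell amplitudes for massive or massless scalars at all loop orders, computed by one fixed prescription in every field basis. Our second, Theorem~\ref{thm:rigid}, classifies the tensors that are covariant under all redefinitions. It shows that no prescription can remove the ambiguity left by the first. Theorem~\ref{thm:leg} adds that imposing the equations of motion does not help as long as a single leg is off shell.

\section{Natural Tensors}
\label{sec:natural}
\noindent
We begin with $N$ real scalars $\phi^i$, expanded about a vacuum at $\phi=0$. Functionals are formal power series in $\phi$ and in a bookkeeping parameter $\epsilon$. We give $\phi$ and $\epsilon$ \emph{weight} one. An expression is \emph{local} if each term of the series has a Poincar\'e invariant kernel that is polynomial in the momenta. An action is a local functional, at least quadratic in $\phi$, of the form
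\begin{equation}
S=\frac12\int\!\left(g_{ij}\,\partial\phi^i\!\cdot\partial\phi^j-m^2_{ij}\phi^i\phi^j\right)+(\text{weight}\ge3)\,,
\end{equation}
with $g$ a constant positive matrix. We write $E=\delta S/\delta\phi$, and $E_0=-(g\Box+m^2)\phi$ for its part of weight one.

A \emph{redefinition} is a local map $\phi=f[\tilde\phi]$ with $f[0]=0$ whose part of weight one is a constant invertible matrix. These maps form a group, and they send $S$ to $S\circ f$. The parameter $\epsilon$ lets us treat operators such as $\phi\Box^2\phi$ and redefinitions such as $\phi+\epsilon\Box\phi$ perturbatively. The letter $L$ will denote a linear redefinition without derivatives, which may depend on $\epsilon$.

Let $\Mcal_{x_1\cdots x_n}[\phi]$, $n\ge3$, be the amputated connected correlators in the background $\phi$. At every loop order they obey~\cite{CCLS,CLS}
\begin{equation}
\Mcal_{x_1\cdots x_nx}=\frac{\delta\Mcal_{x_1\cdots x_n}}{\delta\phi^x}-\sum_{k}G^y_{xx_k}\Mcal_{x_1\cdots y\cdots x_n}\,,
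\label{eq:rec}
\end{equation}
where $y$ replaces $x_k$, and $G$ is the three-point function with one index raised by the propagator. Let $f^*$ denote the tensor transformation, with a factor $\delta f/\delta\tilde\phi$ for each lower index and its inverse for each upper index. The tree-level result of Ref.~\cite{CCLS} is
\begin{equation}
\Mcal_{S\circ f}=f^*\Mcal_S+U\,,
\label{eq:onshell}
\end{equation}
where $U$ vanishes when the background and all the legs are on shell.

We call a rule $S\mapsto T_S$ \emph{natural} if
\begin{equation}
T_{S\circ f}=f^*T_S\qquad\text{for all }S\text{ and }f\,.
\label{eq:natural}
\end{equation}
For a connection, $f^*$ includes the usual inhomogeneous term. Any array can be declared a tensor in one basis and transported to the others. Naturality demands more, namely that applying the same rule in each basis gives the transported answer.

An \emph{equation-of-motion symmetry} of $S$ is a redefinition $t$ such that $S\circ t=S$ and $t[\phi]-\phi$ is a local linear operator acting on $E$. Such a $t$ fixes every solution. If $\mu^{xy}[\phi]=-\mu^{yx}[\phi]$ is local and of positive weight, the flow $t=\exp Y$ of
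\begin{equation}
Y^x=\mu^{xy}E_y
\label{eq:trivial}
\end{equation}
is of this type, since $Y^xE_x=0$. These are the familiar trivial gauge transformations~\cite{HT}. They exist even for one free scalar, an example being $Y=2\,\partial\phi\cdot\partial E+E\,\Box\phi$. The redefinitions $f$ and $t\circ f$ produce the same new action and the same map between solutions.

\section{Off-Shell Covariance}
\label{sec:cov}
\noindent
In this section the spacetime dimension is generic, as in dimensional regularization. Local kernels are then polynomials in the products $p_a\cdot p_b$, with no Gram identities imposed. Statements about loops are made order by order in $\hbar$, whenever the usual loop expansion is defined.

We call a redefinition \emph{box-free} if its kernels depend on the momenta of the input fields only through $p_a\cdot p_b$ with $a\ne b$. Thus $F(\phi)(\partial\phi)^2$ and $\partial_\mu\partial_\nu\phi\,\partial^\mu\phi\,\partial^\nu\phi$ may appear, while $\Box\phi$ and its derivatives may not.

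\begin{theorem}
\label{thm:cov}
One can assign to each scalar action $S$ a metric $\Gcal_S$, an effective action $\Gamma^\star_S=S+O(\hbar)$, a connection $G^\star_S$, and amplitudes $\Mcal^\star_S$ with the following properties.

(a) The metric, its inverse, and its Christoffel symbols are local, and so have no poles. If $S$ has at most two derivatives, $\Gcal_S$ is the field space metric.

(b) At every loop order, $\Mcal^\star$ and $G^\star$ satisfy Eq.~\eqref{eq:rec}, and $\Mcal^\star$ gives the $S$-matrix on shell.

(c) For every redefinition $f$ there is an equation-of-motion symmetry $t$ of $S$ such that
\begin{equation}
T_{S\circ f}=(t\circ f)^*\,T_S\,,\qquad T=\Gcal,\ \Gamma^\star,\ G^\star,\ \Mcal^\star,
\label{eq:main}
\end{equation}
off shell and at every loop order. The same $\hbar$-independent $t$ serves for all these objects.

(d) The box-free redefinitions form a group, and for them $t=\id$. Every redefinition agrees with a box-free one on solutions.
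\end{theorem}

The idea is to couple the source to preferred coordinates, as in Refs.~\cite{Honerkamp,Vilkovisky,DeWitt}, and to obtain those coordinates by reducing the action to an operator basis~\cite{Georgi,Arzt}. The metric is then read from the two-derivative term, much as in Ref.~\cite{CLiZ}. What has to be established is how the coordinates depend on the basis one starts from.

We describe operators by polynomials in momenta~\cite{HLMM}. A vertex with $n\ge3$ legs is a polynomial in the independent variables $s_{ab}=p_a\cdot p_b$, $a<b$. The squares $p_a^2=-\sum_{b\ne a}s_{ab}$ are $n$ linearly independent linear forms in these variables. For a local expression $Q_i[\phi]$ with $Q[0]=0$ and no non-derivative linear term, define
\begin{equation}
\beta Q=-\int Q_i\,\Box\phi^i\,.
\end{equation}
Its vertex is $\sum_ap_a^2Q_{(a)}$, where $Q_{(a)}$ is the kernel of $Q$ with its free index on leg $a$.

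Fix a complement $\Ncal$ to the image of $\beta$ and a complement $\Wcal$ to its kernel. We require both to be graded by the numbers of fields and derivatives, and to be invariant under $GL(N)$. For $n\ge3$, one choice is to take orthogonal complements for the map $(Q_{(a)})\mapsto\sum_ap_a^2Q_{(a)}$, with the monomials in $s_{ab}$ declared orthonormal. This respects permutations and does not involve flavor. For $n=2$, $\Ncal$ consists of the terms with at most two derivatives, and $\Wcal$ is spanned by $A_{ij}\Box^k\phi^j$ with $A$ symmetric and $k\ge1$. These choices are made once for all theories. An action is \emph{normal} if all its terms lie in $\Ncal$.

\begin{lemma}
\label{lem:exist}
Let $\bar g=g+O(\epsilon)$ be the full kinetic matrix of $S$. There is a unique $r_S=\phi+\bar g^{-1}Q[\phi]$, with $Q\in\Wcal$ of weight at least two, such that $S\circ r_S$ is normal. It obeys $r_{S\circ L}=L^{-1}\circ r_S\circ L$.
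\end{lemma}

\pf The part $Q_w$ of weight $w$ first enters $S\circ r_S$ at weight $w+1$, as
\begin{equation}
\int (g^{-1}Q_w)^iE_{0i}=\beta Q_w-\int Q_w\,g^{-1}m^2\phi\,.
\end{equation}
The first term is a bijection from $\Wcal$ to the functionals modulo $\Ncal$. The second has two fewer derivatives, so the sum is triangular and is also a bijection. Normality therefore fixes each $Q_w$ in terms of those of lower weight. Conjugation by $L$ replaces $\bar g$ by $L^T\bar gL$ and $Q$ by $L^TQ[L\phi]\in\Wcal$, so the last claim follows from uniqueness. \done

\begin{lemma}
\label{lem:unique}
If $S$ and $S\circ f$ are both normal, then $f=t\circ L$ for some $L$ and some equation-of-motion symmetry $t$ of $S$.
\end{lemma}

\pf We first show that, for a local polynomial $X$ with $X[0]=0$,
\begin{equation}
\int X^iE_{0i}\in\Ncal\quad\Longrightarrow\quad X=A\phi+\mu E_0\,,
\label{eq:koszul}
\end{equation}
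where $A$ is a constant matrix and $\mu$ is local and antisymmetric. A term $A\phi$ contributes a normal functional, so we set such terms aside whenever they occur. Fix the number of fields, and let $Q$ be the part of $gX$ with the most derivatives. Since $\Ncal$ is graded, $\beta Q\in\Ncal$, and hence $\beta Q=0$.

For $n\ge3$ this says $\sum_ap_a^2Q_{(a)}=0$. The $p_a^2$ can be taken as some of the coordinates of the polynomial ring. Exactness of the Koszul complex then gives $Q_{(a)}=\sum_bR_{ab}\,p_b^2$, with polynomials $R_{ab}=-R_{ba}$. Averaging over permutations of the legs makes $R_{ab}$ the kernel of a local antisymmetric operator $R$ with $Q=-R\Box\phi$. For $n=2$, $Q$ is an antisymmetric matrix times $\Box^k\phi$ with $k\ge1$, which has the same form. Set $\mu=g^{-1}Rg^{-1}$. Then $X-\mu E_0$ has fewer derivatives than $X$ and the same contraction with $E_0$. Induction proves Eq.~\eqref{eq:koszul}.

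Now suppose we have found $t$ and $L$ such that $t^{-1}\circ f\circ L^{-1}=\id+X+\cdots$, where $X$ has weight $w\ge2$ and the omitted terms have higher weight. For $w=2$ this holds with $t=\id$. This map sends $S$ to the normal action $S\circ f\circ L^{-1}$. The two actions differ at weight $w+1$ by $\int X^iE_{0i}$, so Eq.~\eqref{eq:koszul} applies, with $A$ and $\mu$ of weight $w-1$. The replacements $t\to t\circ\exp(\mu E)$ and $L\to(1+A)L$ remove $X$. They do not affect lower weights, so the procedure converges as a formal series. \done

These two lemmas suffice for part (c). For part (d) we precede the reduction by a box-free step.

\begin{lemma}
\label{lem:box}
The box-free redefinitions form a group. To each $S$ one can assign a box-free $b_S$ such that
\begin{equation}
b_{S\circ f}=f^{-1}\circ b_S\circ L
\label{eq:b}
\end{equation}
for every box-free $f$ with linear part $L$.
\end{lemma}

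\pf Composition replaces $p_a$ and $p_b$ by sums over disjoint sets of momenta, so it never creates the square of a single momentum. (This is the insertion of graphs without self-loops~\cite{Willwacher}.) A box-free linear term has no derivatives, and inverses are obtained by iterated composition. This proves the group property.

Given a vertex with $n\ge3$ legs, eliminate $p_n$ and set $p_1^2=\cdots=p_{n-1}^2=0$. The result is a polynomial in the $s_{ab}$ with $a<b<n$, and $p_n^2$ becomes $\sigma=2\sum_{a<b<n}s_{ab}$. Multiplication by $\sigma$ is injective. In each degree it has the permutation invariant left inverse $\kappa=(\sigma^T\sigma)^{-1}\sigma^T$, with the transpose taken in the monomial basis. Set $\kappa=0$ on constants, and let $\theta$ denote the restriction followed by $\kappa$. For box-free $X$, at least quadratic in $\phi$,
\begin{equation}
\theta\int X^iE_{0i}=gX+(\text{fewer derivatives})\,.
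\end{equation}
Indeed, of the terms $p_a^2\,(gX)_{(a)}$ only $a=n$ survives the restriction, and the mass terms have lower degree. This map is a bijection on box-free expressions. As in Lemma~\ref{lem:exist}, there is therefore a unique box-free $b_S=\phi+O(\phi^2)$ with $\theta(S\circ b_S)=0$.

The last condition does not involve flavor, so $S\circ b_S\circ L$ satisfies it too. The map $f^{-1}\circ b_S\circ L$ is box-free and equals $\phi+O(\phi^2)$. Uniqueness gives Eq.~\eqref{eq:b}. \done

\noindent\emph{Proof of Theorem~\ref{thm:cov}.} Define coordinates $\chi_S$ and a normal action $\hat S$ by
\begin{equation}
\chi_S=\left(b_S\circ r_{S\circ b_S}\right)^{-1},\qquad \hat S=S\circ\chi_S^{-1}\,.
\end{equation}
Write the two-derivative part of $\hat S$ as $\frac12\int\hat g_{ij}(\chi)\,\partial\chi^i\cdot\partial\chi^j$, and regard $\hat g$ as the functional metric $\int\hat g_{ij}\,\delta\chi^i\delta\chi^j$. Let $\hat\Gamma$, $\hat G$, and $\hat\Mcal$ be the ordinary 1PI action and the objects in Eq.~\eqref{eq:rec}, computed from $\hat S$. They may be dimensionally regulated or minimally subtracted. We set
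\begin{equation}
\left(\Gcal_S,\Gamma^\star_S,G^\star_S,\Mcal^\star_S\right)=\chi_S^*\big(\hat g,\hat\Gamma,\hat G,\hat\Mcal\big)\,,
\label{eq:def}
\end{equation}
where $\hat G$ is transformed as a connection.

(a) The Jacobian of $\chi_S$, the metric $\hat g$, and their inverses are local, which gives the first claim. If $S$ has at most two derivatives, the recursions for $b$ and $r$ produce only terms without derivatives. Then $\chi_S$ is a change of coordinates on field space, and $\chi_S^*\hat g$ is the original metric.

(b) Equation~\eqref{eq:rec} holds for $\hat\Mcal$ and $\hat G$, and covariant differentiation commutes with $\chi_S^*$. Since $\chi_S$ is local and invertible, $\hat S$ and $S$ have the same $S$-matrix by the equivalence theorem~\cite{Arzt,Criado}. The Jacobians in Eq.~\eqref{eq:def} cancel against those of the external wavefunctions, which transform as vectors.

(c) The map $\chi_S\circ f\circ\chi_{S\circ f}^{-1}$ relates two normal actions. By Lemma~\ref{lem:unique} it equals $\hat t\circ L$. The conjugate $t=\chi_S^{-1}\circ\hat t^{-1}\circ\chi_S$ is an equation-of-motion symmetry of $S$, and
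\begin{equation}
\widehat{S\circ f}=\hat S\circ L\,,\qquad L\circ\chi_{S\circ f}=\chi_S\circ t\circ f\,.
\label{eq:chi}
\end{equation}
The metric $\hat g$, each Feynman diagram, and each minimal counterterm transform covariantly under the constant matrix $L$. Hence $T_{S\circ f}=\chi_{S\circ f}^*L^*\hat T=(t\circ f)^*T_S$.

(d) For box-free $f$, Lemmas~\ref{lem:exist} and~\ref{lem:box} give Eq.~\eqref{eq:chi} directly with $t=\id$. Finally, the equation of motion reads $\Box\phi=-g^{-1}m^2\phi$ up to higher weights. Substituting it into a general redefinition removes the boxes at the lowest weight where they occur, in finitely many steps. Repeating this at each weight gives a box-free redefinition with the same values on solutions. \done

As an example, take one massive scalar with the interaction $c\,(\partial\phi)^2\Box\phi$. The only normal cubic operator is $\chi^3$. The reduction gives the interaction $-\frac12cm^4\chi^3$, with
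\begin{align}
\chi_S&=\phi-c\,(\partial\phi)^2-\tfrac12cm^2\phi^2+O(\phi^3)\,,\notag\\
\Gcal_S(v,v)&=\int\!\left[1+2c\,(\Box-m^2)\phi\right]v^2+O(\phi^2)\,.
\end{align}
For comparison, the metric of Ref.~\cite{CLZ} starts with $1-m^2/p^2$, whose inverse is singular on the mass shell.

\section{Functional Rigidity}
\label{sec:rigid}
\noindent
We now show that no construction can set $t=\id$ in Eq.~\eqref{eq:main} for all $f$. We work in any integer dimension $d\ge2$. The symmetries we use make no reference to $d$, so the argument also applies to rules formulated in generic dimension.

The argument is not limited to scalars. Let the bosonic field $\phi$ take values in a finite-dimensional space $V$ with a nondegenerate symmetric pairing $y\cdot y'$, invariant under the symmetries of the theory. We use it to identify covectors with vectors. Let $K(p)=K(-p)^T$ be the kernel of the quadratic action at $\epsilon=0$. Our one assumption on it is
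\begin{equation}
\bigcap_p\ker K(p)=0\,.
\label{eq:hyp}
\end{equation}
This holds for scalars, for Yang-Mills theory with or without a Higgs vacuum, and for Einstein gravity about flat space in $d\ge3$. In the last two cases the generic kernel consists of gauge modes, and no fixed nonzero polarization is pure gauge for all $p$. In Eq.~\eqref{eq:natural} we may restrict $f$ to respect all the gauge and global symmetries.

A tensor of type $(r,s)$ is a series in $\phi$ that is multilinear in $r$ covectors and $s$ vectors. Its term of degree $k$ has $n=r+s+k$ \emph{legs}. We call the tensor \emph{connected} if each term, evaluated on waves $u_ae^{ip_ax}$, has the form
\begin{equation}
(2\pi)^d\delta^d(p_1+\cdots+p_n)\;\tau(u_1,p_1;\ldots;u_n,p_n)\,,
\end{equation}
with $\tau$ smooth on an open set of full measure in the space of conserved momenta. Kernels that agree almost everywhere are identified, and field-independent constants are dropped. We do not assume that $\tau$ is local or Lorentz invariant. In particular, poles and branch cuts are allowed.

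\begin{theorem}
\label{thm:rigid}
Assume Eq.~\eqref{eq:hyp}.

(a) A natural connected tensor with $r=0$ or $s\ge1$ is zero or is one of
\begin{equation}
c\,S\,,\qquad c\,\frac{\delta S}{\delta\phi^x}\,,\qquad c\,\delta^x_y\,,
\label{eq:list}
\end{equation}
where $c$ is independent of fields and momenta.

(b) No connection given by a power series in $\phi$ is natural.

(c) For the scalar theories of Sec.~\ref{sec:natural}, with all redefinitions admitted, the only other natural connected tensors are the vectors $\xi^\mu\partial_\mu\phi$ with constant $\xi$.
\end{theorem}

The tensors in the list are indeed natural. For the converse we use only that $t^*T_S=T_S$ for the equation-of-motion symmetries of a single action. The mechanism is that an operator with several factors of $E$ can be removed by several different redefinitions, and a natural tensor must respond to all of them in the same way.

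\medskip
\pf Choose polynomials $P_0,\ldots,P_5$ in one variable, and define
\begin{align}
C(y_0,\ldots,y_5)&=(y_0\cdot y_1)(y_2\cdot y_3)(y_4\cdot y_5)\,,\notag\\
\Ocal(\alpha_0,\ldots,\alpha_5)&=\int C\big(P_0(-\Box)\alpha_0,\ldots,P_5(-\Box)\alpha_5\big)\,.
\end{align}
In gauge theories and gravity we use covariant derivatives and the covariant measure, and divide each density $\alpha_j$ by the volume factor. Define six vector fields $X_j$ by placing a test covector $\alpha$ in slot $j$ and $E$ in the other slots:
\begin{equation}
\alpha_xX_j^x=\Ocal(E,\ldots,\alpha,\ldots,E)\,.
\end{equation}
Each respects the symmetries of the theory, and each changes $S$ by $\Ocal(E,\ldots,E)$. Thus $\exp(X_j-X_l)$ is an equation-of-motion symmetry. The $X_j$ begin at fifth order in $\phi$, where covariantization has no effect.

Let $T$ be a nonzero invariant tensor. Keep its lowest power of $\epsilon$, and within that its term of lowest degree in $\phi$. Suppose this term has $n$ legs and kernel $\tau$. At lowest order, invariance says that
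\begin{equation}
\Lie_{X_j}T\ \text{ is independent of }j\,,
\label{eq:equal}
\end{equation}
where from now on $T$ and $X_j$ denote these leading terms. With a prime for the functional derivative, the Lie derivative is
\begin{equation}
\Lie_XT=T'X+\sum_{v}T(\ldots X'v\ldots)-\sum_{\alpha}T(\ldots X'^T\alpha\ldots)\,.
\label{eq:lie}
\end{equation}
Each term joins the vertex $\tau$ to the six-leg vertex $X$ by one line. Either the output of $X$ enters a field or vector leg of $\tau$, or a covector leg of $\tau$ feeds an input of $X$. In the second case the output of $X$ is contracted with that external covector. The vertex $X_j$ is a sum over the placements of its five inputs in the slots other than $j$. Each placement gives $C$ times the product of the $P_i$, evaluated at the squared momenta in their slots, and an input $u_a$ appears in $C$ as
\begin{equation}
e_a=K(p_a)u_a\,.
\end{equation}

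We will use two consequences of Eq.~\eqref{eq:hyp}. First, the vectors $K(p)u$ span the complexification of $V$ as $p$ ranges over any dense set, because a vector orthogonal to all of them is annihilated by every $K(-p)$. Second, the polynomial $K(p)^TK(q)$ is therefore not identically zero. At generic momenta, factors such as $e_4\cdot e_5$ can be made nonzero and canceled.

\step{Isolating terms.} Equation~\eqref{eq:equal} has $n+4$ external legs. Write $p_I$ for the total momentum of a subset $I$ of them. Choose the momenta so that all kernels that occur are smooth, and so that $p_I^2=p_J^2$ only if $J$ is $I$ or its complement. This excludes a null set that does not depend on the $P_i$. In each case below we name six momenta $p_0,\ldots,p_5$ with distinct squares. By Lagrange interpolation we choose $P_i$ to equal one at $p_i^2$ and zero at every other value in the finite set $\{p_I^2\}$. A term then survives only if slot $i$ carries the squared momentum $p_i^2$ for every $i$.

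\step{The case $n\ne2$.} Under the hypothesis of (a), $\tau$ has a field or vector leg. Mark one. Let legs $1,\ldots,5$ be external field legs, except that leg 1 is the marked vector leg if there is one. Put $p_0=-(p_1+\cdots+p_5)$. In any term, the internal line carries the total momentum of five external legs. For $n\ne2$ its square differs from that of every single leg. Slots $1,\ldots,5$ must therefore hold legs $1,\ldots,5$, and slot 0 holds the internal line. One term is left:
\begin{equation}
\Lie_{X_0}T=(e_2\cdot e_3)(e_4\cdot e_5)\,\tau(e_1,-p_0;\ldots)\,.
\end{equation}
On the other hand $\Lie_{X_5}T=0$, since the output of $X$ cannot be an external field leg. Hence $\tau(e_1,-p_0;\ldots)=0$. We can vary $p_1$ while holding fixed the momenta that enter $\tau$, and the resulting $e_1$ span all polarizations. So $\tau=0$, a contradiction.

\step{The case $n=2$.} The kernel is now a matrix $A(p)$. There are six external legs, which we label $0,\ldots,5$, and any five of their momenta are independent. In each surviving term, leg $i$ is attached to slot $i$ and $A$ is inserted on one leg. Write $a_i=A(p_i)u_i$.

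If $T=\frac12\int\phi\cdot A\phi$, or if $T(v)=\int v\cdot A\phi$ with $v$ as leg 5, the equality $\Lie_{X_0}T=\Lie_{X_2}T$ gives
\begin{equation}
(a_0\cdot e_1)(e_2\cdot e_3)=(e_0\cdot e_1)(a_2\cdot e_3)\,.
\end{equation}
Fix legs 2 and 3, and let $c=(a_2\cdot e_3)/(e_2\cdot e_3)$. Then $(a_0-ce_0)\cdot e_1=0$ for generic $p_0$ and $p_1$, so $A=cK$.

If $T(v,w)=\int w\cdot Av$, take $v$ as leg 0 and $w$ as leg 5. Then $\Lie_{X_0}T=C(a_0,e_1,\ldots,e_5)$, while $\Lie_{X_2}T=0$ because $\tau$ has no field leg. So $A=0$.

If $T(\alpha;v)=\int\alpha\cdot Av$, take $\alpha$ as leg 0 and $v$ as leg 2. Since $\Lie_{X_5}T=0$, the two terms of $\Lie_{X_0}T$ cancel:
\begin{equation}
\big(u_0\cdot A(-p_0)e_1\big)(e_2\cdot e_3)=(u_0\cdot e_1)\big(K(p_2)a_2\cdot e_3\big)\,.
\end{equation}
Fixing legs 2 and 3 shows that $A$ is a constant multiple of the identity.

The leading term is thus that of a tensor in Eq.~\eqref{eq:list}. Subtract that tensor. The difference is invariant and has no term with $n\le2$ at this order in $\epsilon$, so it vanishes at this order. Iterating in $\epsilon$ proves (a).

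\step{Connections.} Under the flow of $Y=X_0-X_5$, a connection changes by $Y''$ plus terms of degree at least four in $\phi$. The cubic part of $Y''$ is nonzero for the $P_i$ chosen above, because the kernel of $Y$ with output on leg 0 is $C(u_0,e_1,\ldots,e_5)$. This proves (b).

\step{Upper indices only.} Now $K(p)$ is invertible for generic $p$. If $n\ne2$ and $\tau$ has a field leg, the earlier argument applies. If $n=r\ge3$, let leg 1 be a covector and legs $2,\ldots,5$ be fields. Regarding $\tau$ as $V$-valued on the internal line, we find $\Lie_{X_1}T=-C(K(p_0)\tau,u_1,e_2,\ldots,e_5)$ and $\Lie_{X_5}T=0$, so $\tau=0$. If $n=r=2$, take the covectors as legs 0 and 2. Comparing $X_0$ with $X_5$ gives $(u_0\cdot e_1)(K(p_2)a_2\cdot e_3)=0$, so $A=0$.

Only vector fields with $n\le2$ remain. Take the covector as leg 0. For $n=1$, $\tau$ is a constant vector. Fill slot 5 of $\Ocal$ with $\phi$ in place of $E$, which leaves $X_0-X_4$ a symmetry, and let $p_5=0$ be the internal momentum. Invariance gives $C(u_0,e_1,\ldots,e_4,\tau)=0$, so $\tau=0$.

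For $n=2$ we have $T=A\phi$. With $B=KAK^{-1}$, comparing $X_0$ with $X_5$ gives
\begin{align}
&C\big(A(-p_0)^Tu_0,e_1,\ldots,e_5\big)\notag\\
&\qquad=\sum_{i=1}^5C\big(u_0,e_1,\ldots,B(p_i)e_i,\ldots,e_5\big)\,.
\label{eq:vec}
\end{align}
No internal symmetry is imposed, so we may replace $y_2\cdot y_3$ in $C$ by $(z\cdot y_2)(z\cdot y_3)$ for any $z\in V$. If $z\cdot e_2=0$, only $i=2$ contributes, and we get $z\cdot B(p_2)e_2=0$. Thus $B(p)$ preserves every hyperplane, and $A(p)=B(p)$ is a number $\lambda(p)$ times the identity. Equation~\eqref{eq:vec} becomes
\begin{equation}
\lambda(p_1+\cdots+p_5)=\lambda(p_1)+\cdots+\lambda(p_5)\,.
\end{equation}
Solving for $\lambda(p_1)$, with $p_2,\ldots,p_5$ generic, extends $\lambda$ smoothly to a neighborhood of any point. Differentiating with respect to $p_1$ and to $p_2$ shows that its gradient is constant, and setting all momenta to zero gives $\lambda(0)=0$. Hence $\lambda=i\xi\cdot p$. Subtracting $\xi\cdot\partial\phi$ and iterating proves (c). \done

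Part (a) with $(r,s)=(0,2)$ shows that no rule for selecting a metric resolves the ambiguity of Refs.~\cite{CHP,CLZ} compatibly with all redefinitions. With $s\ge3$ it shows that no modification of the amplitudes built from the action removes $U$ from Eq.~\eqref{eq:onshell} for all $f$. There is no conflict with Ref.~\cite{DMW}, where an auxiliary tensor is transported along with the action. The theorem shows that such extra input is unavoidable.

Part (a) can also be applied to a scalar at each order in $\hbar$. An effective action that satisfies $\Gamma_{S\circ f}=\Gamma_S\circ f$ for all $f$ must be
\begin{equation}
\Gamma_S=c(\hbar)\,S+\text{constant}\,.
\end{equation}
Its amplitudes are rescaled tree amplitudes, which have no unitarity cuts. The Vilkovisky-DeWitt construction therefore has no natural extension to all derivative redefinitions, whether for scalars, gauge fields, or gravity.

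This obstruction does not depend on expanding about a flat vacuum. Consider a configuration on a closed Riemannian spacetime without local symmetry, in the following sense. The local scalar invariants separate points, their gradients span each cotangent space, and the covariant local variations of the fields span $V$ at each point. Suppose $\gamma=\delta\Gamma/\delta\phi$ is smooth there, and that $\Gamma$ is stationary along every covariant $Y$ of the form~\eqref{eq:trivial}. For local scalars $O,I$ and local variations $u,w$, two choices of $\mu$ give
\begin{align}
\int O\,\big[(u\cdot\gamma)(w\cdot E)-(u\cdot E)(w\cdot\gamma)\big]&=0\,,\notag\\
\int O\,\nabla^\nu I\,\big[(u\cdot\gamma)\nabla_\nu(u\cdot E)-(\gamma\leftrightarrow E)\big]&=0\,.
\end{align}
By the Stone-Weierstrass theorem the functions $O$ are dense, so their coefficients vanish pointwise. Wherever $E\ne0$, the first equation gives $\gamma=c(x)E$ and the second gives $\nabla c=0$. The quantum equation of motion is again locally a constant multiple of the classical one.

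\section{On-Shell Legs}
\label{sec:legs}
\noindent
On-shell covariance involves two conditions, one on the background and one on the legs. One might hope to keep the first and relax the second. We show that this fails for even one leg.

Take a scalar theory in $d\ge3$ with a canonical quadratic action and diagonal masses. Let the background be a perturbative solution $\phi=\phi_0+O(\phi_0^2)$, where $\phi_0$ is a superposition of generic free waves. A leg is on shell if it is restricted to solutions $v$ of $S''[\phi]v=0$, and off shell if it is unrestricted. Redefinitions preserve these notions, so Eq.~\eqref{eq:natural} makes sense for objects defined only on such data. We call such an object connected if its expansion in free waves has kernels as in Sec.~\ref{sec:rigid}, with the appropriate momenta restricted to their mass shells.

\begin{theorem}
\label{thm:leg}
Let $T[\phi](v_1,\ldots,v_s)$, $s\ge3$, be natural and connected, and defined for on-shell backgrounds. If at least one leg is off shell, then $T=0$.
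\end{theorem}

\pf In Eq.~\eqref{eq:trivial} choose
\begin{equation}
\mu(\alpha,\alpha')=\int(\phi\cdot\phi)\left(P_0\alpha\cdot P_1\alpha'-P_1\alpha\cdot P_0\alpha'\right),
\end{equation}
with $P_i=P_i(-\Box)$. The flow fixes the background and acts on vectors as $\exp(\mu S'')$, so it fixes the on-shell legs. Invariance of the lowest nonzero kernel $\tau$ gives
\begin{align}
0=\sum_{j,\{a,b\}}&(u_a\cdot u_b)\;\tau(\ldots;K(p_j)u_j,q;\ldots)\notag\\
&\times\left[P_0(q^2)P_1(p_j^2)-P_1(q^2)P_0(p_j^2)\right].
\label{eq:leg}
\end{align}
Here $j$ runs over off-shell legs, $\{a,b\}$ runs over pairs of background waves, and $q=p_j+p_a+p_b$.

Let leg 1 be off shell, and eliminate $p_1$. The other momenta are independent, and we call their set of labels $R$. If $I\ne J$ are subsets of $R$ and $|I|\ge2$, then $p_I^2\ne p_J^2$ almost everywhere. To see this, note that some pair $\{k,l\}$ is contained in exactly one of $I$ and $J$. The mixed derivative of $p_I^2-p_J^2$ along tangent directions $\delta p_k$ and $\delta p_l$ is $\pm2\,\delta p_k\cdot\delta p_l$. This cannot vanish for all directions, because two subspaces of dimension at least $d-1$ are not orthogonal when $d\ge3$. The difference is therefore a nonzero analytic function on each component of the kinematic space.

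Fix a pair $\{a,b\}$ of the same species, and let $I=R\setminus\{a,b\}$. Then $|I|\ge s-1\ge2$. Choose $P_1=1$ at $p_1^2=p_R^2$ and $P_0=1$ at $p_I^2$, with each vanishing at all other values of $p_J^2$. In Eq.~\eqref{eq:leg} only the term with $j=1$ and this pair survives. Since $K(p_1)$ is invertible almost everywhere, $\tau=0$, a contradiction. \done

\section{Conclusions}
\noindent
We have determined the extent to which amplitudes can be covariant off shell under derivative field redefinitions. For scalar theories with any masses, there is a pole-free metric and there are amplitudes at every loop order that transform without evanescent terms. The recursion relation of Ref.~\cite{CCLS} then becomes a true covariant derivative. This holds as it stands for box-free redefinitions, and after composition with an equation-of-motion symmetry for all others. Those symmetries preserve only the short list of tensors in Theorem~\ref{thm:rigid}, and no amplitude with an off-shell leg. If one insists on the full group with no compensation, the on-shell restriction in Ref.~\cite{CCLS} is necessary.

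Several questions remain. The construction in Theorem~\ref{thm:cov} is perturbative and is made about a chosen vacuum. It also uses universal conventions, such as the operator basis $\Ncal$, and we do not claim that different conventions give the same geometry. We have carried it out only for scalars, and its extension to gauge fields and fermions is open. Finally, we do not claim that the box-free group is maximal. It would be interesting to classify the groups of derivative redefinitions that admit an exactly covariant geometry.

\end{document}
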